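\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tr}{\tilde t}
\begin{document}

\title{Coherent Single Particle Hopping Between Luttinger Liquids:\\ An All-Orders Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clarke and Strong argued from second order perturbation theory that hopping between generic Luttinger liquids is incoherent once the hopping amplitude $t_\perp$ is small enough. We treat their problem to all orders in $t_\perp$, with errors bounded uniformly in the length of the liquids and as $t_\perp\to0$. For any ratio of the spin and charge velocities and a sufficiently small anomalous exponent $\alpha$, we prove that a small particle number difference oscillates at the renormalized hopping frequency. As $t_\perp\to0$ the number of oscillations is at least of order $\alpha^{-1/11}$. There is therefore no critical hopping amplitude at small $\alpha$. The result holds for any finite number of bosonized liquids.
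\end{abstract}
\maketitle

\section{Introduction}

In the cuprates and the quasi-1D organic conductors, transport in the weakly coupled direction can differ qualitatively from transport within the planes or chains. Clarke, Strong and Anderson \cite{csa} proposed that hopping between non-Fermi liquids may be relevant under renormalization and yet show no interference effects. Their test case is an array of spin-1/2 Luttinger liquids,
\begin{equation}
H=\sum_{j=1}^{M}H^{(j)}_{\rm LL}+t_\perp\sum_{j=1}^{M-1}\sum_\sigma\int dx\,\{c^\dagger_{j\sigma}(x)c_{j+1,\sigma}(x)+{\rm h.c.}\}.
\label{model}
\end{equation}
The liquids are prepared with different particle numbers, and $t_\perp$ is switched on at $t=0$. By analogy with the dissipative two-level system \cite{tls}, the signature of coherence is an oscillation of the number difference $\Delta N(t)$ \cite{cs,sc}.

Clarke and Strong \cite{cs} analyzed this problem at $O(t_\perp^2)$. With spin-charge separation and an anomalous exponent $\alpha>0$, the hopping spectral function has a broadened peak and a background $\propto\omega^{4\alpha}$, and decreasing $t_\perp$ does not make the background negligible. They inferred a critical value $t_\perp^c$ below which coherence is lost. They later estimated that incoherence sets in above some $\alpha_c<1/4$ \cite{cs2}, noting that scattering of coherent hops by incoherent ones might destroy coherence for every $\alpha>0$.

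This question cannot be decided at any fixed order in $t_\perp$. Nor can it be decided at a fixed order in the interaction. The natural frequency is the crossover scale \cite{wen,bbt}
\begin{equation}
\tr=t_\perp\left(at_\perp/v\right)^{2\alpha/(1-2\alpha)},
\label{tren}
\end{equation}
where $a$ is the short distance cutoff and $v=\max(v_c,v_s)$. For any $\alpha>0$, the ratio $\tr/t_\perp$ vanishes as $t_\perp\to0$.

The closest exact results concern special models. Fabrizio and Parola \cite{fp} solved two chains with spin-charge separation and $\alpha=0$. Shannon, Li and d'Ambrumenil \cite{sla} found coherence with $\alpha>0$ by adding an interchain interaction tuned so that the hopping commutes with the Hamiltonian.

Here we treat (\ref{model}) with no such tuning. For two liquids whose Fermi momenta differ by an amount of order $\Delta k$, we prove
\begin{equation}
\left|\frac{\langle\Delta N(t)\rangle}{\Delta N(0)}-\cos2\tr t\right|\le C\left[\Delta v\,\Delta k\,t+\varepsilon\,(1+\tr t)\right],\qquad
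\varepsilon=\left(\alpha+\frac{at_\perp}{v}\right)^{1/11},
\label{two}
\end{equation}
where $\Delta v=|v_c-v_s|$. The constant $C$ is independent of $t_\perp$, $\alpha$, $\Delta k$ and the length $L$. The precise conditions, and the statement for $M$ liquids, are given in Sec.~\ref{coupled}.

We begin with a general argument that turns spectral bounds into control of all orders of perturbation theory. Throughout, $\hbar=1$, and $C$ denotes constants that may change from line to line.

\section{Beyond the Golden Rule}
\label{golden}

Let $\cE\ge1$ be an operator with discrete spectrum. Let $\Pi_E$ project on $\cE\le E$, with $\Pi_1=|0\rangle\langle0|$, and write $\|\psi\|_s=\|\cE^s\psi\|$. Let $H_0\ge0$ and $V^0$ be Hermitian operators that commute with $\cE$ and annihilate $|0\rangle$, with
\[
C^{-1}\cE\le1+H_0\le C\cE,\qquad \|V^0\psi\|\le C\|\psi\|_{1/2}.
\]
One may think of $V^0$ as perfectly coherent hopping.

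The true perturbation $V$ is Hermitian and bounded. Its norm will diverge with the cutoff, so it may not enter any estimate. Instead we assume, with $\delta=1/64$ and some $0<\eta\le1$, that
\begin{align}
\|\Pi_EV\Pi_E\|&\le CE^{1/2+\delta},\label{A}\\
\|\Pi_E(V-V^0)\Pi_{E'}\|&\le C\eta E^{1/2+\delta}E'^2 &&(E'\le E),\label{B}\\
\|\Pi_E\{Ve^{-uH_0}V-g(u)\}\Pi_E\|&\le Cu^{-1/4}E^6 &&(0<u\le1/E),\label{C}
\end{align}
where $g(u)=\langle0|Ve^{-uH_0}V|0\rangle$. The last condition says that two hops in quick succession act mainly as a number.

We claim that for every $\lambda\ge1$ there is a real number $c$ such that, for $0\le t\le1$,
\begin{equation}
\left\|\left\{e^{-i(H_0+\lambda V+\lambda^2c)t}-e^{-i(H_0+\lambda V^0)t}\right\}\psi\right\|_{1/3}\le C\lambda^4\eta^{15/16}\|\psi\|_4 .
\label{abstract}
\end{equation}

{\em Dressing.} The proof adapts a factorization used for Nelson-type Hamiltonians \cite{ibc}. Put $\mu=(\lambda/\kappa)^3$, where $\kappa$ is a small constant fixed below, and define
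\[
h=H_0+\mu,\qquad |\psi|_s=\|(h/\mu)^s\psi\|,\qquad c=\langle0|Vh^{-1}V|0\rangle .
\]
Let $P_k$ project on $2^k\le\cE<2^{k+1}$. Split $V=V_\uparrow+V_d+V_\uparrow^\dagger$, where $V_\uparrow=\sum_{k>l}P_kVP_l$ and $V_d=\sum_kP_kVP_k$. Note that $V^0$ does not contribute to $V_\uparrow$.

Let $B=\lambda h^{-1}V_\uparrow$, so that $|B\psi|_{1/3}=\kappa\|h^{-2/3}V_\uparrow\psi\|$. Since $\sum_k2^{k(1/2+\delta-2/3)}$ converges, (\ref{A}) and (\ref{B}) give
\begin{equation}
|B\psi|_{1/3}\le C\kappa\|\psi\|,\qquad |B\psi|_{1/3}\le C\eta\|\psi\|_3 .
\label{Bb}
\end{equation}
For small $\kappa$, the operator $S=1+B$ and its inverse have norm at most 2 in both $|\cdot|_0$ and $|\cdot|_{1/3}$. They also preserve the form domain of $h$, because $V$ is bounded. Multiplying out gives the exact identity of quadratic forms
\begin{equation}
K\equiv h+\lambda V+\lambda^2c=S^\dagger hS+G,\qquad G=\lambda V_d-\lambda^2T,\qquad T=V_\uparrow^\dagger h^{-1}V_\uparrow-c .
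\label{factor}
\end{equation}

{\em The remainder.} Fix $k,l$, and let $n=\max(k,l)$, $E=2^{n+1}$ and $\Pi=\sum_{i\le n}P_i$. For any $0<\tau\le1/E$,
\begin{align*}
P_kTP_l=P_k\Big[&\int_0^\tau du\,e^{-u\mu}\{Ve^{-uH_0}V-g(u)\}-V\Pi\,\frac{1-e^{-\tau h}}{h}\,V\\
&+V(1-\Pi)\frac{e^{-\tau h}}{h}V-\langle0|V\frac{e^{-\tau h}}{h}V|0\rangle\Big]P_l .
\end{align*}
By (\ref{C}) and (\ref{A}), the first line has norm at most $C\tau^{3/4}E^6$. By (\ref{A}), the second is at most $C\sum_i2^{2\delta i}e^{-\tau2^i/C}\le C\tau^{-2\delta}$. In the second line we may also replace the right hand $V$ by $V-V^0$, and (\ref{B}) then gives the bound $C\eta4^l\tau^{-2\delta}$. The choices $\tau=E^{-8}$ and $\tau=\eta^2E^{-8}$ yield, respectively,
\[
\|P_kTP_l\|\le C2^{n/4},\qquad \|P_kTP_l\|\le C\eta^{15/16}2^{n/4}4^l .
\]
On the range of $P_k$ we have $(h/\mu)^{-1/3}\le\min\{1,C\mu^{1/3}2^{-k/3}\}$. Summing over $k$ and $l$,
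\begin{equation}
|T\psi|_{-1/3}\le C\mu^{1/3}|\psi|_{1/3},\qquad |T\psi|_{-1/3}\le C\mu^{1/3}\eta^{15/16}\|\psi\|_3 .
\label{Tb}
\end{equation}
Similarly, (\ref{A}) gives $|V_d\psi|_{-1/3}\le C\mu^{2/3}|\psi|_{1/3}$. Since $\lambda=\kappa\mu^{1/3}$,
\begin{equation}
|G\psi|_{-1/3}\le C\kappa\mu|\psi|_{1/3}.
\label{Gb}
\end{equation}

{\em Stability.} We now fix $\kappa$ so small that (\ref{factor}) and (\ref{Gb}) imply
\[
\tfrac12\mu|S\psi|_{1/2}^2\le\langle\psi|K|\psi\rangle\le2\mu|S\psi|_{1/2}^2 .
\]
The norms $\|(K/\mu)^s\psi\|$ and $|S\psi|_s$ are then equivalent at $s=0$ and at $s=1/2$. By interpolation (the Heinz--Kato inequality \cite{kato}) they are equivalent at $s=1/3$. This equivalence and the lower bound above give, respectively,
\begin{equation}
|e^{-iKt}\psi|_{1/3}\le C|\psi|_{1/3},\qquad |K^{-1}\psi|_{1/3}\le C\mu^{-1}|\psi|_{-1/3}.
\label{stable}
\end{equation}

{\em Comparison.} Let $K_0=h+\lambda V^0$ and $\psi'=S^{-1}\psi$. By (\ref{Bb}), $|\psi'-\psi|_{1/3}\le C\eta\|\psi\|_3$. By (\ref{factor}),
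\[
K\psi'-K_0\psi=\lambda\sum_{k\le l}P_k(V-V^0)P_l\psi-\lambda^2T\psi+G(\psi'-\psi).
\]
By (\ref{B}), (\ref{Tb}) and (\ref{Gb}), the right side has $|\cdot|_{-1/3}$ norm at most $C\mu\eta^{15/16}\|\psi\|_3$. Applying $K^{-1}$, we find that $D=K^{-1}K_0-1$ obeys
\[
|D\psi|_{1/3}\le C\eta^{15/16}\|\psi\|_3 .
\]
Finally, put $\psi_u=e^{-iK_0u}\psi$. Differentiating $e^{-iK(t-u)}(1+D)\psi_u$ with respect to $u$ gives
\[
e^{-iKt}\psi-\psi_t=D\psi_t-e^{-iKt}D\psi+i\int_0^tdu\,e^{-iK(t-u)}DK_0\psi_u .
\]
Since $K_0$ commutes with $\cE$, we have $\|K_0\psi_u\|_3\le C\mu\|\psi\|_4$. Using (\ref{stable}) and $\|\cdot\|_{1/3}\le C\mu^{1/3}|\cdot|_{1/3}$, we obtain (\ref{abstract}).

\section{A Summary of Bosonization}
\label{boson}

We use the standard bosonized form of (\ref{model}) on a ring of length $L$ \cite{haldane,vds}. An electron species is $A=(j,r,\sigma)$, with direction $r=\pm$ and spin $\sigma=\pm$. Its number $N_A$ is measured from a common Fermi sea. It is lowered by a unitary Klein factor $F_A$, and Klein factors of different species anticommute.

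The boson branches are $\nu=(j,r,c)$ and $(j,r,s)$, with direction $r_\nu=r$ and velocity $v_\nu=v_c$ or $v_s$. The interactions are spin independent. Writing the charge Luttinger parameter as $K_\rho=e^{-2\theta}$, the exponent of Ref.~\cite{cs} is given by $2\alpha=\sinh^2\theta$. Species $A$ carries a vector $e_A$ whose nonzero components are
\[
\frac{\cosh\theta}{\sqrt2}\ \text{ on }(j,r,c),\qquad \frac{\sinh\theta}{\sqrt2}\ \text{ on }(j,-r,c),\qquad \frac{\sigma}{\sqrt2}\ \text{ on }(j,r,s).
\]
Thus $|e_A|^2=1+2\alpha$ and $\sum_\nu r_\nu e_{A\nu}e_{A'\nu}=r\delta_{AA'}$. With $Q=\sum_Ae_AN_A$, the decoupled liquids are described by
\begin{align*}
H_0&=\frac{2\pi}{L}\sum_\nu v_\nu\Big(\sum_{n\ge1}n\,b^\dagger_{\nu n}b_{\nu n}+\tfrac12Q_\nu^2\Big),\\
\phi_\nu(x)&=\frac{2\pi r_\nu x}{L}Q_\nu+\tilde\phi_\nu(x),\qquad
\tilde\phi_\nu(x)=\sum_{n\ge1}\frac{-i}{\sqrt n}\,b_{\nu n}e^{2\pi ir_\nu nx/L}+{\rm h.c.}
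\end{align*}

The cutoff is a smearing with $\chi_a(x)=\chi(x/a)/a$, where $\chi$ is a smooth, even probability density of compact support. We fix the width of $\chi$ by requiring $\sum_{n\ge1}\hat\chi(kn)^2/n=-\ln k+O(k)$ as $k\to0$. We write $a'\propto a$ for the radius of the support of $\chi_a$.

A hop from $A'=(j,r,\sigma)$ to $A=(j\pm1,r,\sigma)$ is labelled by $q=e_A-e_{A'}$. It is represented by the unitary operator
\[
W_q(x)=Z_q(x)\,e^{-iq\cdot(\chi_a*\tilde\phi)(x)},\qquad Z_q(x)=F_A^\dagger F_{A'}\,e^{-2\pi ir(N_A-N_{A'}+1)x/L},
\]
and $W_q^\dagger=W_{-q}$. The precise meaning of (\ref{model}) in this paper is
\begin{equation}
H=H_0+\frac{t_\perp}{2\pi a}\sum_q\int dx\,W_q(x).
\label{H}
\end{equation}
From now on, constants depend only on $M$, $v_c/v_s$ and $\chi$. We need three standard facts.

{\em Products of hops.} Under $H_0$, the coordinate $x$ in branch $\nu$ becomes $x_\nu=x-r_\nu v_\nu t$. For $|x-x'|<L$,
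\[
[\tilde\phi_\nu(x),\tilde\phi_\nu(x')]=i\pi r_\nu\{{\rm sgn}(x-x')-2(x-x')/L\}.
\]
When exponentials are combined, the $1/L$ term cancels against the phases from the factors $Z_q$. In a state of definite $N_A$, a product of hops has zero expectation unless $\sum_kq_k=0$. In that case
\begin{equation}
\Big\langle\prod_kW_{q_k}(x_k,t_k)\Big\rangle=\pm\exp\Big\{-\frac{i\pi}{2}\sum_{\nu,\,k<l}r_\nu q_{k\nu}q_{l\nu}\,{\rm sgn}_a(x_{k\nu}-x_{l\nu})\Big\}\Big\langle e^{-i\sum_\nu\int f_\nu\phi_\nu}\Big\rangle .
\label{product}
\end{equation}
Here ${\rm sgn}_a=\chi_a*\chi_a*{\rm sgn}$, the sign comes from the Klein factors, and $f_\nu(x)=\sum_kq_{k\nu}\chi_a(x-x_{k\nu})$. All the smeared points are assumed to lie in an interval shorter than $L$. The functions $f_\nu$ are {\em neutral}, meaning $\int f_\nu=0$, and $L$ enters only through the last factor.

The same calculation shows that two hops commute when their distance exceeds $v|t-t'|+2a'$. Indeed, their exchange phase is then $(-1)^{\sum_\nu r_\nu q_\nu q'_\nu}$, which cancels the Klein sign.

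{\em Normal ordered exponentials.} Define
\[
X(y)=\exp\Big(\sum_{\nu,n}y_{\nu n}b^\dagger_{\nu n}/\sqrt n\Big)\exp\Big(-\sum_{\nu,n}\bar y_{\nu n}b_{\nu n}/\sqrt n\Big),
\]
and let $p_E$ project on $\sum nb^\dagger b\le E$. Suppose that $\sum_\nu|y_{\nu n}|^2\le\beta^2\le9$ for all $n\le E$. Then, for $1\le E'\le E$,
\begin{equation}
\|p_EXp_E\|\le CE^{\beta^2/2},\qquad
\|p_E(X-1)p_{E'}\|\le C\beta\,(E'^{1/2}+\ln eE)\,E^{\beta^2/2}.
\label{X}
\end{equation}
To see this, note that only modes $n\le E$ contribute. On these modes $X=e^{\omega/2}e^{i\Theta}$, where $\omega=\sum|y_{\nu n}|^2/n\le\beta^2\ln eE$ and $\Theta$ is a Hermitian field. The Schwarz inequality gives $\|\Theta p_{E'}\|\le C\beta E'^{1/2}+\omega^{1/2}$, and (\ref{X}) follows.

{\em The free point.} Take a ring of length $2\pi R$, with $R\gg a$, and use units $R=v=1$. Normal ordering turns (\ref{H}) into $H=H_0+\lambda V$, where
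\begin{equation}
V=\zeta\sum_q\int\frac{dx}{2\pi}\,O_q(x),\qquad O_q(x)=Z_q(x)X(y^q(x)),\qquad y^q_{\nu n}(x)=q_\nu\hat\chi(an)e^{-ir_\nu nx}.
\label{V}
\end{equation}
In the original units, (\ref{tren}) gives
\begin{equation}
\lambda=\tr R/v,\qquad \zeta=\lambda^{-2\alpha}\{1+O(a/R)\}.
\label{zeta}
\end{equation}
Let $\cE=1+\sum nb^\dagger b+\frac12\sum_AN_A^2$. By the boson--fermion correspondence, $\cE-1$ is the energy of free fermions $\psi_A$ of unit velocity. At $\theta=a=0$, $O_q$ becomes the current $J_q=2\pi\psi_A^\dagger\psi_{A'}$. Hence $V^0=\sum_q\int J_q\,dx/2\pi$ is free fermion hopping. It commutes with $\cE$ and annihilates $|0\rangle$.

The current $J_q=J^1+iJ^2$ belongs to a level one SU(2) current algebra. The Sugawara energy of this algebra, $\frac13\sum_{i=1}^3(J^i_0J^i_0+2\sum_{m>0}J^i_{-m}J^i_m)$, is at most $\cE$ \cite{go}. Therefore the Fourier modes $J_{q,m}$, which lower $\cE$ by $m$, satisfy
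\begin{equation}
\sum_{m\ge0}\|J_{q,m}\psi\|^2\le6\|\psi\|_{1/2}^2 .
\label{sug}
\end{equation}
In particular, $H_0$ and $V^0$ have the properties assumed in Sec.~\ref{golden}.

\section{Coupled Luttinger Liquids}
\label{coupled}

The initial state $|\Omega\rangle$ is a product of ground states. It contains no bosons, and $N_A=m_j$ for each of the four species of liquid $j$. The number of electrons in liquid $j$ is thus $N_j(0)=4m_j$. Put $\Delta k=(2\pi/L)\max_j|m_j|$. Let $U(t)=e^{-i\tr t\mathsf A}$, where $\mathsf A_{ij}=\delta_{|i-j|,1}$ is the $M\times M$ hopping matrix, and let $\varepsilon$ be as in (\ref{two}).

\medskip
\noindent{\bf Theorem.} {\em There are constants $\varepsilon_0>0$ and $C$, depending only on $M$, $v_c/v_s$ and $\chi$, with the following property. Suppose that $t_\perp>0$, $\varepsilon\le\varepsilon_0$ and $0<v\Delta k\le\tr$. Then, for any $L$ and for $0\le8t\le\min\{1/(v\Delta k),\,1/(\varepsilon\tr)\}$, the evolution under (\ref{H}) obeys}
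\begin{equation}
\Big|\langle N_j(t)\rangle-\sum_i|U_{ji}(t)|^2N_i(0)\Big|\le CL\Delta k\left[\Delta v\,\Delta k\,t+\varepsilon(1+\tr t)\right].
\label{main}
\end{equation}

For $M=2$ and $m_1\ge0\ge m_2$ we have $\Delta N(0)=N_1(0)-N_2(0)\ge2L\Delta k/\pi$, and (\ref{two}) follows.

We first work on a ring of length $2\pi R$, in units $R=v=1$, and then pass to arbitrary $L$.

\subsection{Free Fermi Gases, and Forward Scattering Only}

The free Hamiltonian $H^F=v_s(\cE-1)+\lambda V^0$ gives
\begin{equation}
\psi_{jr\sigma}(x,t)=\sum_iU_{ji}(t)\,\psi_{ir\sigma}(x-rv_st).
\label{free}
\end{equation}
The operator $H_0+\lambda V^0$ also commutes with $\cE$. It differs from $H^F$ by an operator bounded by $C(\Delta v+|\theta|)\cE$. Duhamel's formula therefore gives
\begin{equation}
\left\|\left\{e^{-i(H_0+\lambda V^0)t}-e^{-iH^Ft}\right\}\psi\right\|_{1/3}\le C(\Delta v+|\theta|)\,t\,\|\psi\|_{4/3}.
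\label{fso}
\end{equation}
At $\theta=0$, $H_0+\lambda V^0$ is the model with forward scattering only. Its low lying states evolve freely for times short compared with $R/\Delta v$. This agrees with the lifetime $(\Delta v\Delta k)^{-1}$ found in Ref.~\cite{cs}.

\subsection{Generic Luttinger Liquids}

\subsubsection{Spectral bounds}

We verify (\ref{A})--(\ref{C}) with $\eta=|\theta|+a+|\zeta-1|$, assumed small. We shall write the interacting hop as a compression of a free current times a weak exponential. Similar embeddings into free fermions are used to bound primary fields in conformal field theory \cite{wassermann}.

Let $q^0$ be the value of $q$ at $\theta=0$. Write $q^0_\nu=q_\nu\cos\vartheta_\nu$, where $\vartheta_\nu=\pi/2$ if $q^0_\nu=0$ and $\vartheta_\nu=O(\theta)$ otherwise. Take three copies of the oscillators, and define an energy preserving isometry $\iota$ from one copy into the three by
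\[
b^\dagger_{\nu n}\mapsto\sum_{i=1}^3w_i\,b^{(i)\dagger}_{\nu n},\qquad
w=\Big(\hat\chi(an)\cos\vartheta_\nu,\ \hat\chi(an)\sin\vartheta_\nu,\ \sqrt{1-\hat\chi(an)^2}\Big).
\]
Since $b^{(i)}\iota=w_i\,\iota\,b$, we have, between states of finite energy,
\begin{equation}
O_q(x)=\iota^\dagger J_q(x)Y(x)\,\iota .
\label{embed}
\end{equation}
Here $J_q$ acts on the numbers $N_A$ and the first copy. The factor $Y(x)$ is the exponential $X$ on the second copy, with amplitudes $q_\nu\sin\vartheta_\nu\,e^{-ir_\nu nx}$. For it, $\beta^2=|q|^2-|q^0|^2=4\alpha$.

Let $\varphi$ and $\psi$ be unit vectors in the enlarged space, with total $\cE$ at most $E$ and $E'\le E$ respectively. Let $Y'$ be either $Y$ or $Y-1$; it commutes with $J_q$. Let the modes $m\ge0$ of $J_q$ act on $\psi$, and let the adjoints of the other modes act on $\varphi$. Parseval's identity and (\ref{sug}), applied to $q$ and to $-q$, give
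\begin{equation}
\Big|\int dx\,\langle\varphi|J_q(x)Y'(x)|\psi\rangle\Big|\le CE^{1/2}\sup_x\|p_EY'(x)p_{E'}\| .
\label{JY}
\end{equation}
With $Y'=Y$, (\ref{X}) yields
\[
\|\Pi_EV\Pi_E\|\le CE^{1/2+2\alpha}.
\]
This implies (\ref{A}). The $\omega^{4\alpha}$ background of Ref.~\cite{cs} corresponds to $\|\Pi_EV|0\rangle\|^2\propto E^{1+4\alpha}$, so the exponent found there for the ground state bounds all states.

For (\ref{B}), write $Y=1+(Y-1)$ in (\ref{embed}). By (\ref{JY}) and (\ref{X}), the second term contributes at most $C|\theta|E^{1/2+\delta}E'^{1/2}$ when $\alpha\le\delta/4$. The first term contributes $\iota^\dagger J_{q,0}\iota$.

Let $\iota_0$ be the isometry at $\theta=a=0$, so that $\iota_0^\dagger J_{q,0}\iota_0=J_{q,0}$. The weights of $\iota$ and $\iota_0$ differ by $O(|\theta|+an)$, and a state of energy at most $E'$ has at most $E'$ quanta. Hence $\|(\iota-\iota_0)\Pi_{E'}\|\le C\eta E'^2$. Since $J_{q,0}$ conserves energy, (\ref{sug}) gives
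\[
\|(\iota^\dagger J_{q,0}\iota-J_{q,0})\Pi_{E'}\|\le C\eta E'^{5/2}.
\]
The contribution of $\zeta-1$ is bounded using (\ref{A}). This proves (\ref{B}).

For (\ref{C}), we normal order $O_q(x)e^{-uH_0}O_{q'}(x')$. With $\rho_{\nu n}=e^{-v_\nu nu}$, $y=y^q(x)$ and $y'=y^{q'}(x')$, its oscillator part is
\[
\mathcal G\;e^{\sum(\rho-1)y'b^\dagger/\sqrt n}\;X(y+y')\;e^{-\sum(\rho^{-1}-1)\bar y'b/\sqrt n}\;\prod\rho^{\,b^\dagger b},\qquad
\mathcal G=e^{-\sum\rho\,\bar yy'/n}.
\]
Between projections $\Pi_E$ only modes $n\le E$ matter, and $|\rho^{\pm1}-1|\le Cnu$ for $uE\le1$. The annihilation operator in the exponent to the right of $X$ preserves the range of $p_E$ and has norm $O(uE)$ there. So does the adjoint of the exponent to the left. The last factor, and the zero mode part of $e^{-uH_0}$, are also $1+O(uE)$. Using (\ref{X}) with $\beta=3$,
\begin{equation}
\Pi_EO_q(x)e^{-uH_0}O_{q'}(x')\Pi_E=\mathcal G\,\Pi_E\left\{Z_q(x)Z_{q'}(x')X(y+y')+O(uE^6)\right\}\Pi_E ,
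\label{ope}
\end{equation}
and the projected bracket has norm $O(E^6)$.

Let $d\le\pi$ be the distance between $x$ and $x'$. Then
\[
{\rm Re}\sum_n\frac{\hat\chi(an)^2}{n}e^{-v_\nu nu\pm ind}=-\ln(a+u+d)+O(1),
\]
because the left side is $-\ln|1-e^{-v_\nu u+id}|$ smeared with $\chi_a*\chi_a$. Thus $|\mathcal G|\le C(a+u+d)^{q\cdot q'}$. There are two cases.

(i) If $q'\ne-q$, then $q\cdot q'\ge-1$ at $\theta=0$, so $q\cdot q'\ge-5/4$ for small $\theta$. The norm of (\ref{ope}) is at most $CE^6(u+d)^{-5/4}$.

(ii) If $q'=-q$, then $q\cdot q'=-2-4\alpha\ge-9/4$. Now $Z_q(x)Z_{-q}(x')=1+O(dE^{1/2})$ on the range of $\Pi_E$, and (\ref{X}) applies with $\beta\le\min(3,CdE)$. The bracket is therefore $1+O((u+d)E^6)$. So (\ref{ope}) equals $\mathcal G\,\Pi_E$, up to an error $CE^6(u+d)^{-5/4}$.

Integrating over $x$ and $x'$, we find that $\Pi_EVe^{-uH_0}V\Pi_E$ equals an $E$-independent number times $\Pi_E$, up to $O(u^{-1/4}E^6)$. The case $E=1$ identifies that number with $g(u)$ to the same accuracy. This proves (\ref{C}).

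Combining (\ref{abstract}) and (\ref{fso}), we have for $\lambda\ge1$ and $0\le t\le1$
\begin{equation}
\left\|\left\{e^{-i(H+\lambda^2c)t}-e^{-iH^Ft}\right\}\psi\right\|_{1/3}\le C\left(\Delta v\,t+\lambda^4\eta^{15/16}\right)\|\psi\|_4 .
\label{ring}
\end{equation}

\subsubsection{Liquids of arbitrary length}

The bound (\ref{ring}) deteriorates as the ring grows. We therefore show that the local density on a ring of any length $L$ can be computed on a ring of length $2\pi R$. Restore the units, and suppose that
\begin{equation}
8vt\le R\le1/\Delta k,\qquad 8a'\le R .
\label{Rcond}
\end{equation}
Since $\Delta k\ge2\pi/L$, we have $2\pi R\le L$. On either ring define the smeared density
\[
n_j=\frac{\sqrt2\,e^{-\theta}}{2\pi}\sum_rr\int\frac{dx}{R}\,f_0(x/R)\,\partial_x\phi_{jrc}(x),
\]
where $f_0$ is a fixed smooth function of unit integral supported in $[-\frac18,\frac18]$. On the long ring, translation invariance gives $\langle\Omega|n_j(t)|\Omega\rangle=\langle N_j(t)\rangle/L$.

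{\em Distant hops.} Let $n_j^\ell(t)$ be the Heisenberg operator obtained when hopping acts only in $|x|\le\ell$. If $at_\perp/v$ is small, then on either ring
\begin{equation}
\|n_j^{\ell'}(t)-n_j^\ell(t)\|\le Ca/\ell^2\qquad(\ell'\ge\ell\ge R).
\label{LR}
\end{equation}
The proof follows Lieb and Robinson \cite{lr}. In the interaction picture, let $\mathcal U(t,s)$ be the propagator with hopping in $|x|\le\ell$, and let $n_j^I(t)$ be the density evolved with $H_0$. Put
\[
\mathcal N(s)=\mathcal U(t,s)^\dagger n_j^I(t)\,\mathcal U(t,s),\qquad \Gamma(x,s)=\max_q\|[W_q(x,s),\mathcal N(s)]\|.
\]
Differentiate $[W_q(x,s),\mathcal N(u)]$ with respect to $u$. The hops that commute with $W_q(x,s)$ generate only a unitary rotation of this commutator. Therefore
\[
\Gamma(x,s)\le\Gamma_0(x,s)+\frac{Ct_\perp}{a}\int_s^tdu\int_{|x'-x|\le v(u-s)+2a'}dx'\,\Gamma(x',u).
\]
Here $\Gamma_0=\max_q\|[W_q(x,s),n_j^I(t)]\|$ is at most $C/R$, and it vanishes for $|x|>R/4+v(t-s)$.

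In the supremum norm relative to the weight $\exp\{-[|x|-R/4-2v(t-s)]/a'\}$, the integral operator has norm at most
\[
\frac{Ct_\perp}{a}\int_0^\infty du\,(vu+2a')\,e^{2-vu/a'}\le\frac{Cat_\perp}{v}\le\frac12 .
\]
Hence $\Gamma(x,s)\le(C/R)e^{-|x|/2a'}$ for $|x|\ge R$. By Duhamel's formula, the left side of (\ref{LR}) is at most
\[
\frac{Ct_\perp}{a}\int_0^tds\int_{|x|>\ell}dx\,\Gamma(x,s)\le\frac Ca\,e^{-\ell/2a'}\le\frac{Ca}{\ell^2}.
\]

{\em The imbalance as a local displacement.} The operator $n_j^\ell(t)-n_j^I(t)$ is a norm convergent Dyson series in the $W_q$. By (\ref{product}), $\langle n_j^\ell(t)\rangle$ depends only on the distribution of the fields $\sum_\nu\int f_\nu\phi_\nu$, with $f_\nu$ neutral and supported in $|x|\le\ell+R/4$. It has no other dependence on the length of the ring, provided this interval fits on it.

In $|\Omega\rangle$, the field $\phi_\nu$ has vacuum fluctuations about the mean $r_\nu k_\nu x$, where $k_\nu=2\pi Q_\nu/L=O(\Delta k)$. Fix a smooth odd function $z$ supported in $(-3,3)$, with $z(x)=x$ for $|x|\le5/2$. On a ring of length at least $2\pi\ell$, let $\mathcal D_\ell$ be the unitary operator that displaces each $\tilde\phi_\nu$ by $r_\nu k_\nu\ell\,z(x/\ell)$.

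If $2\pi\ell\le L$, then $|\Omega\rangle$ and $\mathcal D_\ell|0\rangle$ give the same expectation of $n_j^{2\ell}(t)-n_j^\ell(t)$. A displacement by $f$ creates on average at most $C\|f\|_{L^2}\|f'\|_{L^2}$ quanta, so $\|\mathcal D_\ell|0\rangle-|0\rangle\|\le C\ell\Delta k$. By (\ref{LR}), the expectations of $n_j^{2\ell}(t)-n_j^\ell(t)$ in $|\Omega\rangle$ and in $|0\rangle$ then differ by at most $Ca\Delta k/\ell$. If $2\pi\ell>L$, the same bound follows directly from (\ref{LR}), because $\ell\Delta k>1$.

Moreover, $\langle0|n_j(t)|0\rangle=0$. This is because the transformation $b\to-b$, $N_A\to-N_A$, $F_A\to(-1)^jF_A^\dagger$ preserves $H$ and $|0\rangle$ and reverses $n_j$. Summing over $\ell=R,2R,4R,\dots$, we obtain
\begin{equation}
\frac{\langle N_j(t)\rangle}{L}=\langle\Omega|n_j^R(t)|\Omega\rangle-\langle0|n_j^R(t)|0\rangle+O(a\Delta k/R).
\label{trunc}
\end{equation}

{\em Transfer to the short ring.} Set $R=1$ again, and let $\xi=2\pi/L\in(0,1]$. On $|x|\le2$ define $\gamma(x)$ by
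\[
\tan\frac{\gamma(x)}2=\frac1\xi\tan\frac{\xi x}2 .
\]
This function is increasing and jointly smooth in $x$ and $\xi\in[0,1]$, and $|\gamma(x)|\le|x|$. It therefore extends to a diffeomorphism of the short ring, with $1/\gamma'$ and all derivatives bounded uniformly in $\xi$.

The substitution $\tilde\phi_\nu\to\tilde\phi_\nu\circ\gamma$ preserves the commutators of neutral fields. A smooth reparametrization of this kind is implemented by a unitary operator on Fock space \cite{segal}. There is thus a Gaussian vector $\Phi_0$ on the short ring, with all $N_A=0$ and zero mean, whose symmetrized covariance on neutral functions is
\[
-\ln\left|2\sin\tfrac12\{\gamma(x)-\gamma(x')\}\right| .
\]
For $|x|,|x'|\le2$, the tangent subtraction formula gives
\[
\sin\frac{\gamma(x)-\gamma(x')}2=\frac1\xi\,\frac{\cos(\gamma(x)/2)\cos(\gamma(x')/2)}{\cos(\xi x/2)\cos(\xi x'/2)}\,\sin\frac{\xi(x-x')}2 .
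\]
The logarithm of the prefactor drops out against neutral functions. On this interval, therefore, $\Phi_0$ reproduces the vacuum of the long ring, and $\Phi_1=\mathcal D_R\Phi_0$ reproduces $|\Omega\rangle$.

The covariance of $\Phi_0$ differs from that of the short ring vacuum by a kernel that is smooth uniformly in $\xi$. Hence $\langle b_m^\dagger b_n\rangle$ and $\langle b_mb_n\rangle$ decay faster than any power of $m$ and $n$. Also, $\mathcal D_R=e^{iR\Delta k\,\Theta}$, where $\Theta$ is a field with rapidly decaying coefficients. By Wick's theorem, $e^{is\Theta}\Phi_0$ and $\Theta e^{is\Theta}\Phi_0$ have bounded moments of $\cE$ for $0\le s\le1$. It follows that
\begin{equation}
\|\Phi_0\|_4+\|\Phi_1\|_4\le C,\qquad\|\Phi_1-\Phi_0\|_4\le CR\Delta k .
\label{Phi}
\end{equation}

We may now replace $|\Omega\rangle$ and $|0\rangle$ in (\ref{trunc}) by $\Phi_1$ and $\Phi_0$. By (\ref{LR}) and (\ref{Phi}), restoring the hopping on the whole short ring costs a further $O(a\Delta k/R)$. Thus
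\begin{equation}
\frac{\langle N_j(t)\rangle}{L}=\langle\Phi_1|n_j(t)|\Phi_1\rangle-\langle\Phi_0|n_j(t)|\Phi_0\rangle+O(a\Delta k/R),
\label{reduce}
\end{equation}
where the right side refers to the ring of length $2\pi R$.

\subsubsection{The oscillation}

Choose
\[
R=\min\{1/\Delta k,\ v/(\varepsilon\tr)\}.
\]
Under the hypotheses of the theorem, $1\le\lambda\le1/\varepsilon$ and $a/R\le at_\perp/v\le\varepsilon^{11}$. The conditions (\ref{Rcond}) hold for small $\varepsilon$. Since $|\theta|\le\sqrt{2\alpha}$, (\ref{zeta}) gives $\eta\le C\varepsilon^{11/2}$. Therefore
\[
\lambda^4\eta^{15/16}\le C\varepsilon^{165/32-4}\le C\varepsilon .
\]

In ring units $n_j\cE^{-1/2}$ is bounded, so by interpolation $\cE^{-1/4}n_j\cE^{-1/4}$ is bounded. In the same sense, $n_j$ differs by $O(\theta)$ from the smeared free fermion density. Let $n_j^F(t)$ be the latter, evolved with $H^F$. Then (\ref{ring}) gives, in the original units,
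\[
|\langle\varphi|n_j(t)-n_j^F(t)|\psi\rangle|\le\frac CR\left(\frac{\Delta v\,t}R+\varepsilon\right)\|\varphi\|_4\|\psi\|_4 .
\]
By (\ref{Phi}), replacing $n_j(t)$ by $n_j^F(t)$ changes the difference in (\ref{reduce}) by at most $C\Delta k(\Delta v\,t/R+\varepsilon)$.

The free problem is solved by (\ref{free}). Terms $\psi_i^\dagger\psi_{i'}$ with $i\ne i'$ have zero expectation, since $\Phi_0$ and $\Phi_1$ have definite $N_A$. The remaining terms sample densities in $|x|\le R/4$. There, $\mathcal D_R$ shifts the right moving and the left moving density of liquid $i$ by $e^\theta N_i(0)/2L$ each. Hence
\[
\langle\Phi_1|n_j^F(t)|\Phi_1\rangle-\langle\Phi_0|n_j^F(t)|\Phi_0\rangle=\frac{e^\theta}L\sum_i|U_{ji}(t)|^2N_i(0).
\]
Finally, $e^\theta=1+O(\varepsilon)$ and $\Delta v\,t/R\le\Delta v\,\Delta k\,t+\varepsilon\tr t$. This completes the proof of (\ref{main}).

On a finite ring, (\ref{ring}) also determines the return probability $P(t)=|\langle\Omega|e^{-iHt}|\Omega\rangle|^2$ studied in Ref.~\cite{cs}. Take $M=2$, $R=L/2\pi$ and $\psi=\Omega$, with fixed $m_1>m_2$. For $1\le\tr R/v\le1/\varepsilon$ and $vt\le R$,
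\[
P(t)=\cos^{2\Delta N(0)}(\tr t)+O(\Delta v\,t/L+\varepsilon),
\]
where the constant now also depends on the $m_j$.

\section{Conclusion}

For two liquids with $v\Delta k\le\varepsilon\tr$, the right side of (\ref{two}) stays below $1/2$ up to times of order $1/(\varepsilon\tr)$. The number difference therefore changes sign at least ${\rm const}/\varepsilon$ times. This remains true as $L\to\infty$ and $t_\perp\to0$ at fixed small $\alpha>0$, whatever the spin-charge separation. By the oscillation criterion, then, the critical amplitude $t_\perp^c$ of Refs.~\cite{csa,cs} vanishes at small $\alpha$, and any threshold $\alpha_c$ for incoherence \cite{cs2} is strictly positive.

The background found by Clarke and Strong does survive as $t_\perp\to0$. Its divergent part, however, is only a shift of the zero of energy, and the effect of the rest on the coherent motion is bounded by a power of $\alpha$.

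Other treatments of the generic problem use resummations that omit vertex corrections \cite{wen,bbt}, truncated renormalization group equations \cite{nlk,lk}, or diagonalization of short ladders \cite{mp,cpa}. The exact solutions \cite{fp,sla} require $\alpha=0$ or a tuned interchain interaction. To our knowledge, (\ref{main}) is the first bound on the generic problem that covers whole periods of the motion and is uniform in both $L$ and $t_\perp$.

The theorem has definite limits. It concerns the bosonized Hamiltonian (\ref{H}), and its constants depend on the number of liquids. We have not computed $\varepsilon_0$, and we have not optimized the exponent $1/11$. The theorem says nothing about the ground state or about infinitely long times, and it leaves open whether hopping becomes incoherent at larger $\alpha$.

\end{document}
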